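\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{latexsym}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{de}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{{\bf E}}
\newcommand{\G}{{\cal G}}
\newcommand{\X}{{\cal X}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large \bf The size of the second largest component in supercritical bounded-size Achlioptas processes.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider Achlioptas processes with a bounded-size rule after the phase transition. For every such rule we find the size of the second largest component at all bounded times above the critical window. This proves the symmetry between the subcritical and supercritical phases which was left open by Riordan and Warnke. The answer is given by the radius of convergence of the total progeny of a multi-type branching process, and this radius is determined by two ordinary differential equations.
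\end{abstract}

\section{Introduction.}

\subsection{Bounded-size Achlioptas processes.}

Fix integers $\ell\ge2$ and $K\ge1$, and put ${\cal K}=\{1,\dots,K,\omega\}$. The {\it class} of a vertex is the size of its component if this size is at most $K$, and $\omega$ otherwise. A {\it bounded-size rule} assigns to every vector in ${\cal K}^\ell$ an ordered pair of distinct indices from $\{1,\dots,\ell\}$. Let $G_0$ be the empty graph on $n$ vertices. To obtain $G_i$ from $G_{i-1}$, draw $\ell$ vertices independently and uniformly, apply the rule to their classes, and join the two vertices it indicates. Write $L_j(G)$ for the size of the $j$th largest component of $G$.

The case $\ell=2$ is the Erd\H{o}s--R\'enyi process. The best known other example is the Bohman--Frieze rule \cite{BF}, where $\ell=4$ and $K=1$: the first two vertices are joined if both are isolated, and otherwise the last two are joined.

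Spencer and Wormald \cite{SW} showed that a bounded-size rule has a critical time $t_c$: the size $L_1(G_{tn})$ is logarithmic for $t<t_c$ and linear for $t>t_c$. The transition was studied further in \cite{JS,KPS,BBW,BBW2}. The most complete results are due to Riordan and Warnke \cite{RW}. They found a function $\psi_0$, analytic near $t_c$, with $\psi_0(t_c)=\psi_0'(t_c)=0<\psi_0''(t_c)$ and the following two properties. For $t$ near $t_c$, the limiting proportion of vertices of $G_{tn}$ in components of size $k$ is of order $k^{-3/2}e^{-\psi_0(t)k}$, for those large $k$ which the rule can produce. Furthermore, if $\ep>0$ is small and $\ep^3n\to\infty$, then
\begin{equation}\label{sub}
L_1(G_{(t_c-\ep)n})=\frac{\log(\ep^3n)-\frac52\log\log(\ep^3n)+O_P(1)}{\psi_0(t_c-\ep)}.
\end{equation}

Above $t_c$ they obtained the asymptotics of $L_1$, and proved that $L_2=o_P(L_1)$. In the Erd\H{o}s--R\'enyi process much more is true \cite{Bol,Luc}: the second largest component at time $t_c+\ep$ has asymptotically the size of the largest one at time $t_c-\ep$. Whether this symmetry holds for all bounded-size rules was left open in \cite{RW}. For the Bohman--Frieze rule and small fixed $\ep$, the order $\ep^{-2}\log n$ of $L_2$ was stated in \cite{KPS}, which should be read together with its erratum. We know of no proof that $L_2=O_P(\log n)$ for a general rule, even at a fixed time $t>t_c$.

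Here we determine $L_2$ with the precision of (\ref{sub}), at all bounded times above the critical window. The starting point is an idea of Turova \cite{Tur} for subcritical inhomogeneous random graphs \cite{BJR}. She showed that the largest component has size about $\log n/\log r$, where $r$ is the supremum of those $z\ge 1$ for which the equation $h=ze^{T[h-1]}$ has a finite solution $h\ge1$. Her proof encloses the exploration of a component between two slightly perturbed branching processes. We use the same equation with $z>1$ in the supercritical phase, where it describes the finite family trees.

\subsection{Results.}

Let $X=(X_k)_{k\in\cal K}$ be the proportions of vertices in the different classes. The next step selects an ordered pair of vertices of classes $k,k'$ with probability $X_kX_{k'}R_{kk'}(X)$. Here $R_{kk'}$ is a polynomial with non-negative coefficients, and $R_{kk}$ contains the monomial $X_k^{\ell-2}$. Put
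\[
M_k=\sum_{\substack{k'+k''=k\\ k',k''\le K}}X_{k'}X_{k''}R_{k'k''},\qquad b=2R_{\omega\omega}.
\]
Let $a_k=M_k$ for $K<k\le 2K$ and $g_k=X_k(R_{k\omega}+R_{\omega k})$ for $k\le K$, with $a_k$ and $g_k$ equal to zero otherwise. The gain and loss terms of the classes are
\[
P_k^+=kM_k,\qquad P_k^-=kX_k\sum_{k'\in\cal K}X_{k'}(R_{kk'}+R_{k'k})\qquad(k\le K),
\]
\[
P_\omega^+=\sum_kk(a_k+X_\omega g_k),\qquad P_\omega^-=0.
\]
Let $\xi(s)$ solve $\xi_k'=P_k^+(\xi)-P_k^-(\xi)$ with $\xi(0)=(1,0,\dots,0)$. We write $m(s)=\xi_\omega(s)$, and $a_k(s),g_k(s),b(s)$ for the values of the polynomials at $\xi(s)$.

\begin{de}\label{d1}
A {\rm blob} is a non-decreasing integer-valued path $x(s)$. It is zero until its birth, and afterwards it jumps by $k$ at rate $g_k(s)x(s)$. Let $\mu$ be the measure on blobs under which births of size $k$ have intensity $a_k(s)\,ds$. Put
\[
\kappa_t(x,y)=\int_0^tb(s)x(s)y(s)\,ds,\qquad T_t[f](x)=\int\kappa_t(x,y)f(y)\,d\mu(y).
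\]
Let $\X_t(x)$ be the sum of $y(t)$ over all particles $y$ of the branching process started from $x$, in which the children of a particle $y$ form a Poisson process with intensity $\kappa_t(y,\cdot)\,d\mu$.
\end{de}

Define
\[
q_k(t)=\int x(t)\,{\bf P}\{\X_t(x)=k\}\,d\mu(x),\qquad F_t(z)=\sum_{k<\infty}q_k(t)z^k .
\]
Let $r(t)$ be the radius of convergence of $F_t$, and set
\[
\psi(t)=\log r(t),\qquad \varrho(t)=m(t)-F_t(1).
\]
These functions can be computed from the system
\begin{equation}\label{ode}
\theta'=b\,(m-u)+\sum_kg_k(1-e^{k\theta}),\qquad u'=\sum_kk(a_k+ug_k)e^{k\theta}.
\end{equation}
Denote by $\theta(s;\alpha),u(s;\alpha)$ its solution with $\theta(0)=\alpha$ and $u(0)=0$.

\begin{theo}\label{T1}
The critical time $t_c$ is the first zero of $s\mapsto\partial_\alpha\theta(s;0)$. For $t\ge t_c$ we have $\psi(t)=\theta(t;\alpha_*(t))$, where $\alpha_*(t)$ is the smallest critical point of $\theta(t;\cdot)$. The functions $\psi$ and $\varrho$ are analytic on $[t_c,\infty)$ and positive on $(t_c,\infty)$, and
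\[
\psi(t_c)=\psi'(t_c)=0<\psi''(t_c).
\]
\end{theo}

Our main result is the following.

\begin{theo}\label{T2}
Fix a bounded-size rule and an integer $j\ge2$. Let $i=i(n)$, $t=i/n$ and $\ep=t-t_c$, and assume that $\ep^3n\to\infty$ and $\ep=O(1)$. Then $L_1(G_i)=(1+o_P(1))\varrho(t)n$, and
\begin{equation}\label{main}
L_j(G_i)=\frac{\log(\ep^3n)-\frac52\log\log(\ep^3n)+O_P(1)}{\psi(t)} .
\end{equation}
\end{theo}

In particular, $L_2(G_{tn})/\log n\to1/\log r(t)$ in probability for each fixed $t>t_c$. The law of large numbers for $L_1$ is known near $t_c$ from \cite{RW}; we include it because it comes out of the proof.

\begin{cor}\label{C1}
If $\ep\to0$ and $\ep^3n\to\infty$, then both $L_2(G_{(t_c+\ep)n})$ and $L_1(G_{(t_c-\ep)n})$ equal
\[
(1+o_P(1))\,\frac{2}{\psi''(t_c)}\,\ep^{-2}\log(\ep^3n).
\]
\end{cor}

To reach an inhomogeneous random graph, let the steps of the process occur at the points of a Poisson process of rate $n$. When two components of size at most $K$ merge into a larger one, we say that a blob is born. A component of size at most $K$ which is later joined to a vertex of a blob becomes a part of that blob. An edge between two different blobs is called a {\it link}.

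We compare this history with the following process $(\G_t)$. Its blobs form a Poisson process with intensity $n\mu$. Given the blobs, each pair $x,y$ is linked independently at rate $b(s)x(s)y(s)/n$. The size $\|C\|$ of a component $C$ of $\G_t$ is $\sum_{x\in C}x(t)$. We write {\it whp} for ``with probability tending to one''.

\begin{prop}\label{P1}
Fix $\bar t<\infty$. Any sequence of events, concerning the blobs and links up to time $\bar t$, which holds whp for $(\G_t)$ also holds whp for the Achlioptas process.
\end{prop}

A graph of this kind was introduced by Bhamidi, Budhiraja and Wang \cite{BBW}, who perturbed its rates to dominate the Achlioptas process. Domination does not control $L_2$, which is not monotone, and this is why we need Proposition \ref{P1}.

For the Bohman--Frieze rule the only non-zero rates are
\[
a_2=\xi_1^2(2-\xi_1^2),\qquad g_1=2\xi_1(1-\xi_1^2),\qquad b=2(1-\xi_1^2),
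\]
where $\xi_1'=-2\xi_1^2-2\xi_1(1-\xi_1^2)$ and $m=1-\xi_1$. For $\ell=2$ one has $\psi(t)=2t-1-\log(2t)$, and (\ref{main}) is the classical formula.

Partial differential equations for the generating function of the component sizes were used in \cite{KPS,RW}, and (\ref{ode}) is a system of characteristics for such an equation. Duality for inhomogeneous graphs away from the critical point is studied in \cite{JR}. To reach the critical window we remove the giant component by the threshold construction of Sellke \cite{Sel}. We do not determine the limit law of the term $O_P(1)$ in (\ref{main}).

\section{The generating function of the total progeny.}

We fix a large $\bar t$, consider blobs on $[0,\bar t]$ and write $|x|=x(\bar t)$. Positive constants $c,C$ depend only on the rule and on $\bar t$, unless stated otherwise.

The solution $\xi$ is analytic and stays in the simplex. Since $\xi_k'\ge-C\xi_k$, each coordinate is either identically zero or positive on $(0,\infty)$. In the second case we call $k$ {\it attainable}. Class $1$ is attainable, and if $k\le K$ is attainable then so is the class of size $2k$. Hence on $(0,\infty)$ we have $\sum_ka_k>0$, the function $m$ is positive and increasing, and $b\ge2m^{\ell-2}>0$.

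A blob has bounded jumps and linear jump rates. Therefore $|x|$ has moments of all orders under $\mu$, its conditional mean given the path up to time $s$ is at most $Cx(s)$ when $x(s)>0$, and
\begin{equation}\label{mom}
\int x(s)\,d\mu=m(s),\qquad \int(x(s)-x(s'))^2|x|\,d\mu\le C|s-s'|.
\end{equation}

The solution of (\ref{ode}) exists for all $s\ge0$. Indeed, $u\ge0$ gives $\theta'\le C$, which bounds $u$ from above and then $\theta$ from below. The solution is analytic in $(s,\alpha)$, and for $\alpha=0$ it is $\theta=0$, $u=m$.

Let $h_z(x)=\E\big(z^{\X_t(x)};\,\X_t(x)<\infty\big)$. As in \cite{Tur}, but starting the iteration from zero, we see that $h_z$ is the minimal non-negative solution of
\begin{equation}\label{fix}
h(x)=z^{x(t)}e^{T_t[h-1](x)} .
\end{equation}
Indeed, successive iterates give the contributions of the trees of successively greater height. In terms of $u(s)=\int x(s)h\,d\mu$, equation (\ref{fix}) reads
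\begin{equation}\label{hu}
h(x)=z^{x(t)}\exp\Big\{\int_0^tb(u-m)x\,ds\Big\}.
\end{equation}

\begin{lem}\label{L1}
Let $u\ge0$ be continuous, let $\theta$ solve the first equation of (\ref{ode}) on $[0,t]$, and let $z=e^{\theta(t)}$. Define $h$ by (\ref{hu}). Then $\tilde u(s)=\int x(s)h\,d\mu$ satisfies
\[
\tilde u'=\sum_kk(a_k+\tilde ug_k)e^{k\theta},\qquad\tilde u(0)=0 .
\]
Moreover, for a blob started from one vertex at time $s$,
\begin{equation}\label{FK}
e^{\theta(s)}=\E\Big(z^{x(t)}\exp\Big\{\int_s^tb(u-m)x\,ds'\Big\}\Big).
\end{equation}
\end{lem}

\pf By the equation for $\theta$, after the birth of the blob the process
\[
\exp\Big\{\theta(s)x(s)+\int_0^sb(u-m)x\,ds'\Big\}
\]
is proportional to the likelihood ratio which changes $g_k$ into $g_ke^{k\theta}$. The new rates do not cause explosion, so this process is a martingale. This gives (\ref{FK}). It also shows that on $[0,t]$ the measure $h\,d\mu$ is the blob measure with rates $a_ke^{k\theta}$ and $g_ke^{k\theta}$. The equation for $\tilde u$ is the equation for its first moment. \done

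Put $p=\partial_\alpha\theta$ and $v=\partial_\alpha u$. Then $p(0)=1$, $v(0)=0$ and
\begin{equation}\label{var}
p'=-\gamma p-bv,\qquad v'=\beta p+\gamma v,
\end{equation}
where
\[
\gamma=\sum_kkg_ke^{k\theta},\qquad \beta=\sum_kk^2(a_k+ug_k)e^{k\theta}.
\]
Let $\tau(\alpha)\in(0,\infty]$ be the first zero of $p(\cdot;\alpha)$. Before this time the ratio $R=v/p$ solves
\begin{equation}\label{ric}
R'=\beta+2\gamma R+bR^2,\qquad R(0)=0.
\end{equation}

\begin{lem}\label{L2}
The set $\{\tau<\infty\}$ is an open interval which contains $[0,\infty)$. On it $\tau$ is analytic, $\tau'<0$, and $\tau\to\infty$ at the left end. At $s=\tau(\alpha)$ we have $v>0$, $p'<0$ and $\partial_\alpha p<0$.
\end{lem}

\pf Since $\beta>0$ for $s>0$, we have $v>0$ on $(0,\tau]$, and so $p'(\tau)=-bv<0$. Let a dot denote $\partial_\alpha$. On $(0,\tau)$ we have $\dot\gamma\ge0$ and $\dot\beta>0$, because $p,v>0$ there. Differentiation of (\ref{var}) gives
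\[
(p\dot v-v\dot p)'=2\dot\gamma pv+\dot\beta p^2>0 .
\]
Hence $-v\dot p>0$ at time $\tau$. By the implicit function theorem, $\{\tau<\infty\}$ is open, $\tau$ is analytic on it, and $\tau'=-\dot p/p'<0$.

If $\alpha_n\to\alpha$ and $\tau(\alpha_n)$ is bounded, then $\tau(\alpha)<\infty$. So a component of this open set has no finite right end, and $\tau\to\infty$ at a finite left end. As $\alpha\to-\infty$, the functions $\beta$ and $\gamma$ tend to zero uniformly on compact sets, and again $\tau\to\infty$. Finally, $b$ is bounded below on $[1,\infty)$, so the solution of (\ref{ric}) with $\alpha=0$ explodes. Thus $\tau(0)<\infty$. \done

From now on $t_c$ stands for $\tau(0)$. We check in Section \ref{end} that this is the critical time of the rule. For $t\ge t_c$ let $\alpha_*(t)\le0$ be the solution of $\tau(\alpha)=t$. It is analytic, and $\alpha_*'<0$. If $\tau(\alpha)\ge t$, then $\theta(t;\cdot)$ increases strictly on $(-\infty,\alpha]$, starting from $-\infty$.

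\begin{lem}\label{L3}
If $\tau(\alpha)\ge t$ and $z=e^{\theta(t;\alpha)}$, then
\[
u_z(s):=\int x(s)h_z\,d\mu=u(s;\alpha),\qquad s\le t .
\]
In particular, $F_t(z)=u(t;\alpha)$.
\end{lem}

\pf By Lemma \ref{L1}, formula (\ref{hu}) with $u=u(\cdot;\alpha)$ gives a solution of (\ref{fix}). Minimality yields $u_z\le u(\cdot;\alpha)$, so $u_z$ is bounded and continuous. Solve the first equation of (\ref{ode}) backwards from $\theta_z(t)=\log z$, with $u_z$ in place of $u$. By comparison, the solution exists on $[0,t]$ and $\theta_z\le\theta(\cdot;\alpha)$. Lemma \ref{L1} now shows that $(\theta_z,u_z)$ solves (\ref{ode}). Thus $\theta(t;\theta_z(0))=\theta(t;\alpha)$ with $\theta_z(0)\le\alpha$. This forces $\theta_z(0)=\alpha$. \done

As $\alpha\uparrow\alpha_*(t)$ we have $zF_t'(z)=v/p\to\infty$. Consequently
\begin{equation}\label{psi}
\psi(t)=\theta(t;\alpha_*(t)),\qquad F_t(r(t))<\infty\qquad(t\ge t_c).
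\end{equation}

The set ${\cal S}=\{k:q_k(t)>0\}$ does not depend on $t>0$, since each rate vanishes identically or is positive on $(0,\infty)$. Let $d$ be its greatest common divisor. For $t$ near $t_c$ the next estimate corresponds to the one in \cite{RW}; we need it for all $t$.

\begin{lem}\label{L4}
For all large multiples $k$ of $d$, uniformly in $t\in[t_c,\bar t]$,
\[
q_k(t)\asymp k^{-3/2}e^{-\psi(t)k}.
\]
\end{lem}

\pf Write $r=r(t)$ and $y_z(s)=e^{\theta_z(s)}$. By (\ref{FK}), both $u_z(s)$ and $y_z(s)$ are power series in $z$ with non-negative coefficients, and they converge at $z=r$. In the variables $y=e^\theta$ and $u$ the system (\ref{ode}) is polynomial. So these series solve it for all complex $|z|\le r$.

Let $z=r\zeta$, where $|\zeta|=1$ and $\zeta^d\ne1$. For $s<t$ the coefficients of $z$ and of $z^{1+k}$, $k\in\cal S$, in $y_z(s)$ are positive. Hence $|y_z(s)|<y_r(s)$. Also $|u_z|\le u_r$. The coefficients of (\ref{ric}) along this solution therefore satisfy $|\gamma_z|\le\gamma_r$ and $|\beta_z|<\beta_r$ on $(0,t)$.

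It follows that $|R_z|\le\bar R$, where $\bar R$ solves (\ref{ric}) with coefficients $|\beta_z|$ and $\gamma_r$, and that $\bar R<R_r$ on $(0,t)$. The equation for $1/R$ is regular at $1/R=0$. Thus the strict inequality $1/\bar R>1/R_r$ persists up to time $t$, where $1/R_r=0$. So $R_z$ is bounded on $[0,t]$, and $p(t)\ne0$. The map $y(0)\mapsto y(t)$ is then invertible near $y_z(0)$, and $F_t$ extends holomorphically to a neighbourhood of $z$.

At $z=r$ we have $p(t)=0$, $\dot p(t)<0$ and $v(t)>0$. Local inversion shows that $F_t$ is a convergent series in $\sqrt{1-z/r}$, with
\[
F_t(z)=F_t(r)-A(t)\sqrt{1-z/r}+O(|1-z/r|),\qquad A=v\sqrt{2/|\dot p|}>0 .
\]

These extensions are uniform in $t$. To see this, note that the coefficients of $\zeta\mapsto y_{r(t)\zeta}(0)$ are continuous in $t$, and so is their sum $e^{\alpha_*(t)}$. By Dini's theorem this function is jointly continuous in $t$ and $|\zeta|\le1$. The inversions above can therefore be done with $t$ as a parameter, and compactness applies.

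Thus $F_t$, as a function of $(z/r)^d$, is holomorphic in a fixed disc of radius greater than one, slit along $[1,\infty)$, and has a square-root singularity at $1$. The transfer theorem \cite[Chapter VI]{FS} gives, for $d\mid k$,
\[
r^kq_k(t)=\frac{d\,A(t)}{2\sqrt\pi}\,k^{-3/2}+O(k^{-2})
\]
uniformly in $t$. \done

Next we record the effect of thinning the blobs.

\begin{lem}\label{L5}
Let $\Gamma\ge0$ be a function of the blob. Define $\tilde q_k(s)$ as $q_k(s)$, with $\mu$ replaced by $e^{-\Gamma}\mu$ throughout. Put $D=\Gamma-T_s[1-e^{-\Gamma}]$, and let $\eta\ge0$.

$(i)$ If $D(x)\ge-\eta x(s)$ for all $x$, then $\tilde q_k(s)\le e^{\eta k}q_k(s)$.

$(ii)$ If $D(x)\le\eta|x|$ for all $x$, then $\tilde q_k(s)\ge e^{-C\eta k}q_k(s)$.
\end{lem}

\pf Summing over all labelled trees $\cal T$ on $\{1,\dots,M\}$, we have
\[
\tilde q_k(s)=\sum_{M\ge1}\frac k{M!}\sum_{\cal T}\int_{\sum_lx_l(s)=k}\ \prod_{ll'\in\cal T}\kappa_s(x_l,x_{l'})\prod_{l=1}^Me^{-T_s[1](x_l)-D(x_l)}\,d\mu(x_l).
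\]
The same formula with $D=0$ gives $q_k(s)$, whence $(i)$. For $(ii)$, integrate over the paths after time $s$ and use Jensen's inequality. This is possible because only blobs with $x_l(s)>0$ contribute. \done

\section{Proofs of the main results.}

\subsection{Proof of Theorem \ref{T1}.}

Formula (\ref{psi}) shows that $\psi$ is analytic and that $\psi'(t)=\theta'(t;\alpha_*(t))$. Since $\theta(\cdot;0)=0$, we get $\psi(t_c)=\psi'(t_c)=0$ and
\[
\psi''(t_c)=p'(t_c;0)\,\alpha_*'(t_c)>0 .
\]
We have $\psi\ge0$, because $F_t(1)\le m(t)$. Suppose that $\psi(t)=0$ for some $t>t_c$. Then $\psi'(t)=0$ as well, so by (\ref{ode}) the solution with $\alpha=\alpha_*(t)$ has $\theta(t)=0$ and $u(t)=m(t)$. Uniqueness gives $\alpha_*(t)=0$, which is false. Hence $\psi>0$ on $(t_c,\infty)$.

For $t>t_c$ the equation $\theta(t;\alpha)=0$ thus has a unique root $\alpha_1(t)<\alpha_*(t)$. It is analytic, since $p(t;\alpha_1)>0$. Near $(t_c,0)$, apply the implicit function theorem to $\theta(t;\alpha)/\alpha$. This gives an analytic root $2\alpha_*(t)+O((t-t_c)^2)$, which must be $\alpha_1(t)$ for $t>t_c$. So $\alpha_1$ is analytic on $[t_c,\infty)$, and $-\alpha_1(t)\asymp t-t_c$ on $[t_c,\bar t]$. By Lemma \ref{L3}, the function $\varrho(t)=m(t)-u(t;\alpha_1(t))$ is analytic too.

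Let $\rho=1-h_1$ be the survival probability at time $t$, and put
\[
\varphi(s)=\int x(s)\rho(x)\,d\mu(x),\qquad t_0=t_c/2 .
\]
The function $\varphi$ is non-decreasing, and $\varphi(s)=u(s;0)-u(s;\alpha_1(t))$ for $s\le t$. In particular, $\varrho(t)=\varphi(t)\le C(t-t_c)$. Since $v(t_0;\alpha)>0$ for $\alpha\le0$, and $\rho\le T_t[\rho]\le C\varphi(t)|x|$, we obtain
\begin{equation}\label{phi}
c(t-t_c)\le\varphi(t_0)\le\varphi(\bar t)\le C(t-t_c).
\end{equation}
This proves that $\varrho(t)>0$. \done

\subsection{Proof of Proposition \ref{P1}.}

Let $X(s)$ be the class proportions in the continuous-time Achlioptas process. Each ordered pair of vertices of classes $k,k'$ is selected at rate $R_{kk'}(X)/n$. Thus a blob $x$ grows by $k$ at rate $g_k(X)x(s)$, and two blobs are linked at rate $b(X)x(s)y(s)/n$. For $k,k'\le K$, mergers of type $(k,k')$ occur at rate
\begin{equation}\label{mer}
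nR_{kk'}(X)X_k\big(X_{k'}-{\bf 1}_{\{k=k'\}}k/n\big).
\end{equation}
If $k$ is not attainable, every monomial of $P_k^+$ contains an unattainable variable. So unattainable classes never appear, and we omit them. We shall bound the relative entropy of the two processes. Some care is needed near $s=0$, where rates vanish.

\medskip\noindent{\it Claim.} The variable $\max_k\sup_{0<s\le\bar t}X_k(s)/\xi_k(s)$ is bounded in probability.

\medskip\noindent{\it Proof of the Claim.} We have $\xi_k(s)\asymp s^{e_k}$ for some integers $e_k\ge0$. We show by induction on $e$ that $X_k(s)/s^{\min(e,e_k)}$ is bounded in probability, uniformly in $s$ and $k$. For $e=0$ this is trivial. Assume it for $e$, and let $e_k\ge e+1$. Since $\xi_k(s)\ge c\int_0^sP_k^+(\xi)$, the orders of the variables in any monomial of $P^+_k$ add up to at least $e$. Hence the events which increase $X_k$ have intensity at most $C_1ns^e$, with probability close to one if $C_1$ is large. Their number up to time $s$ is then at most $\Pi(C_1ns^{e+1})$, where $\Pi$ is a unit Poisson process. Each event adds at most $2K/n$ to $X_k$, and $\sup_{s>0}\Pi(s)/s<\infty$ almost surely. This completes the induction. \done

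Fix a large $C_0$, on which the constants may now depend. Let $\tau^*$ be the first time when $X_k>C_0\xi_k$ for some $k$, and put
\[
\Delta=n^{-2}+\sum_k(X_k-\xi_k)^2/\xi_k .
\]
If a monomial $P$ contains the variable $\xi_k$, then $P(\xi)/\xi_k\le\sqrt{P(\xi)/\xi_k}$. Therefore, before $\tau^*$, every fixed polynomial $P$ with non-negative coefficients satisfies
\begin{equation}\label{poly}
(P(X)-P(\xi))^2\le CP(\xi)\Delta .
\end{equation}
This remains true when the correction in (\ref{mer}) is included in $P(X)$. Indeed, the square of the correction is at most $CR_{kk}(\xi)\xi_k^2/n^2$.

Put $P_k=P_k^++P_k^-$. The equation for $\xi_k$ gives $\int_0^sP_k(\xi)\le C\xi_k(s)$. Write $X_k-\xi_k$ as a martingale plus the integrated difference of the drifts, and stop at $\tau^*$. The martingale has variance at most $C\xi_k(s)/n$. By (\ref{poly}) and the Cauchy--Schwarz inequality, the square of the drift term is at most $C\xi_k(s)\int_0^s\Delta$. Gronwall's lemma yields
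\begin{equation}\label{gron}
\E\big(\Delta(s);\,s<\tau^*\big)\le C/n,\qquad s\le\bar t .
\end{equation}

Now extend $(\G_t)$ by counters for the components of size at most $K$. Label its births by their type $(k,k')$, with rates $nR_{kk'}(\xi)\xi_k\xi_{k'}$. Births and growth steps decrease the counters in the obvious way. Mergers with $k+k'\le K$ occur at the rates (\ref{mer}). Freeze the counters at $\tau^*$, or when one of them becomes negative. None of this changes the law of $(\G_t)$.

The relative entropy of the stopped Achlioptas process with respect to this stopped process is
\[
H=\E\int_0^{\tau^*\wedge\bar t}\sum\Big(f\log\frac f{\bar f}-f+\bar f\Big)ds\le\E\int_0^{\tau^*\wedge\bar t}\sum\frac{(f-\bar f)^2}{\bar f}\,ds .
\]
Here the sum runs over the possible births, growth steps and links, and $f,\bar f$ are their rates in the two processes. The blobs have total size at most $n$, so by (\ref{poly}) the last sum is at most $Cn\Delta$. Hence $H\le C$ by (\ref{gron}).

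If an event $\cal A$ has probability $\pi_n\to0$ for $(\G_t)$, the entropy inequality gives, for the Achlioptas process,
\[
{\bf P}\{{\cal A},\ \tau^*>\bar t\}\le\frac{H+\log2}{\log(1/\pi_n)}\to0 .
\]
By the Claim, ${\bf P}\{\tau^*\le\bar t\}$ can be made arbitrarily small by the choice of $C_0$. \done

\subsection{Proof of Theorem \ref{T2}.}

We work with $(\G_t)$ until Section \ref{end}. Take $\bar t\ge t+1$ and set
\[
N=\ep^3n,\qquad\delta=N^{-1/5},\qquad w=\ep N^{-1/4},\qquad t_\pm=t\pm w .
\]
Let $\lambda=\lambda(n)\to\infty$ with $\lambda\le\log\log N$, and put
\[
k_\pm=\psi(t)^{-1}\Big(\log N-\frac52\log\log N\pm\lambda\Big).
\]
By Theorem \ref{T1}, $\psi(t)\asymp\ep^2$, and $\psi(s)=\psi(t)+O(\ep w)$ for $s\in[t_-,t_+]$. Since $\delta\log N\to0$, Lemma \ref{L4} gives for such $s$, for $|\eta|\le C\delta\ep^2$ and for $a\in\{0,1\}$,
\begin{equation}\label{tail}
n\sum_{k\ge k_\pm}k^ae^{\eta k}q_k(s)\asymp k_\pm^{1+a}e^{\mp\lambda}.
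\end{equation}

We shall also use graphs built as in $(\G_t)$ from blobs with intensity $n\nu$, where $\nu=e^{-\Gamma}\mu$. Since $n(1-e^{-\kappa_s/n})\le\kappa_s$, the component of an added blob is dominated by the branching process with measure $\nu$. Let $\tilde\X_s$ denote the total size of that process. The Mecke formula \cite{LP} gives, for non-decreasing $f\ge0$,
\begin{equation}\label{dom}
\E\sum_C\|C\|f(\|C\|)\le n\int x(s)\,\E f(\tilde\X_s(x))\,d\nu(x),
\end{equation}
where the sum is over the components at time $s$.

\subsubsection{Removing the giant component.}

Let $\rho$ and $\varphi$ refer to the time $t$, and put
\[
I_s(x)=\int_0^sb\,x\,ds',\qquad\Lambda_s=T_s[\rho],\qquad\Lambda=\Lambda_t .
\]
Then $\rho=1-e^{-\Lambda}$. Blobs are non-decreasing and $b\ge c$ on $[t_0,\bar t]$. Hence for $s\ge t_c$
\begin{equation}\label{ker}
cI_s(x)y(t_0)\le\kappa_s(x,y)\le I_s(x)y(s),\qquad cx(t_0)\le I_s(x)\le Cx(s).
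\end{equation}
Together with (\ref{phi}) this gives, for $t_-\le s'\le s\le t_+$,
\begin{equation}\label{Lam}
c\ep I_s\le\Lambda_s\le C\ep I_s,\qquad0\le\Lambda_s(x)-\Lambda_{s'}(x)\le C\ep w\,x(s).
\end{equation}

\begin{lem}\label{L6}
Let $s,s'\in[t_-,t_+]$ and $0\le\sigma\le2$, with $|1-\sigma|\ge\delta$. For large $n$ the function
\[
T_s[1-e^{-\sigma\Lambda_{s'}}]-\sigma\Lambda_s
\]
lies between $c\sigma(1-\sigma)\ep^2I_s$ and $C\sigma(1-\sigma)\ep^2I_s$.
\end{lem}

\pf By (\ref{ker}) and (\ref{Lam}), replacing $\Lambda_{s'}$ by $\Lambda$ changes this function by $O(\sigma\ep w)I_s$, and $\ep w=o(\delta\ep^2)$. After the replacement it equals $T_s[f]$, where
\[
f=1-e^{-\sigma\Lambda}-\sigma(1-e^{-\Lambda})=\sigma\int_0^\Lambda(e^{-\sigma a}-e^{-a})\,da .
\]
The ratio $f/(\sigma(1-\sigma))$ lies between $\Lambda^2e^{-2\Lambda}/2$ and $\Lambda^2/2$. By (\ref{ker}) and (\ref{Lam}), the operator $T_s$ maps each of these two bounds to a function of order $\ep^2I_s$. \done

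Fix $s\in\{t_-,t_+\}$ and put $\chi=N^{1/10}/(\ep n)$. Given the whole process, declare each blob $y$ a {\it seed}, independently, with probability $1-e^{-\chi I_s(y)}$. Let $A_s$ be the union of the components of $\G_s$ which contain a seed.

Given the blobs, $A_s$ can also be generated by the construction of \cite{Sel}. Attach to the blobs independent exponential variables $E_y$ of mean one. For a set $B$ of blobs define
\[
V_B(y)=\chi I_s(y)+\frac1n\sum_{x\in B}\kappa_s(x,y).
\]
Start from $B=\emptyset$, and keep adding blobs with $E_y\le V_B(y)$. The lack of memory of the exponential law shows that the final set has the law of $A_s$. It is the smallest set $B$ such that $E_y>V_B(y)$ for all $y\notin B$.

Given the blobs and $A_s$, the links between blobs outside $A_s$ keep their original law at all times. We may therefore assume that $A_s$ is built from the variables $E_y$, and that outside $A_s$ the process $\G$ agrees with a process $\G'$ on the same blobs whose links are independent of these variables. Put
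\[
B_\sigma=\{y:E_y\le\sigma\Lambda_s(y)\}.
\]
The restriction of $\G'$ to the complement of $B_\sigma$ is then our graph with $\nu=e^{-\sigma\Lambda_s}\mu$.

\begin{lem}\label{L7}
Whp $B_{1-\delta}\subseteq A_s\subseteq B_{1+\delta}$. Moreover,
\[
\sum_{x\in A_s}x(s)=(1+o_P(1))\varrho(t)n .
\]
\end{lem}

\pf Let $S_\sigma(s')$ be the sum of $x(s')$ over $x\in B_\sigma$, minus its expectation, and set
\[
W_\sigma=|S_\sigma(s)|+\int_0^s\frac{|S_\sigma(s)-S_\sigma(s')|}{s-s'}\,ds' .
\]
We have $b(s')y(s')\le CI_s(y)/(s-s')$ for $s'<s$. Hence, simultaneously for all $y$,
\begin{equation}\label{V}
\big|V_{B_\sigma}-\chi I_s-T_s[1-e^{-\sigma\Lambda_s}]\big|\le CI_sW_\sigma/n .
\end{equation}

The set $B_\sigma$ is a Poisson process with intensity at most $Cn\sigma\ep|x|\,d\mu$. By (\ref{mom}),
\[
\E S_\sigma(s)^2\le Cn\sigma\ep,\qquad\E(S_\sigma(s)-S_\sigma(s'))^2\le Cn\sigma\ep(s-s'),
\]
and so $\E W_\sigma^2\le Cn\sigma\ep$. The process $S_\sigma$ has independent centred increments in $\sigma$. Thus $W_\sigma$ is a submartingale, and Doob's inequality gives
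\[
\E\sup_{\sigma'\le\sigma}W_{\sigma'}^2\le Cn\sigma\ep .
\]

Let $\sigma_0=N^{-9/10}$, and let $c'>0$ be a small constant. Chebyshev's inequality, summed over dyadic intervals in the second case, shows that with probability $1-O(N^{-1/10})$
\[
\frac{W_\sigma}n\le
\begin{cases}
c'\chi,&\sigma\le\sigma_0,\\
c'\sigma\ep^2,&\sigma_0\le\sigma\le1/2,\\
c'\delta\ep^2,&1/2\le\sigma\le2.
\end{cases}
\]
Assume that these bounds hold. Note that $\chi=o(\delta\ep^2)$. Then (\ref{V}) and Lemma \ref{L6} give $V_{B_{1+\delta}}\le(1+\delta)\Lambda_s$, whence $A_s\subseteq B_{1+\delta}$. They also give, for every $\sigma\le1-\delta$,
\[
V_{B_\sigma}\ge\sigma\Lambda_s+\frac\chi2I_s\ge(\sigma+c\chi/\ep)\Lambda_s .
\]
So $B_\sigma\subseteq A_s$ implies $B_{\sigma+c\chi/\ep}\subseteq A_s$. Starting from $B_0=\emptyset$, we reach $B_{1-\delta}\subseteq A_s$.

Finally, by (\ref{mom}) and (\ref{Lam}), the sum of $x(s)$ over $B_{1\pm\delta}$ has mean $n\varphi(t)+O(n\delta\ep)$ and variance $O(n\ep)$. This proves the last statement. \done

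\subsubsection{The upper bound.}

\begin{lem}\label{L8}
Let $s\in\{t_-,t_+\}$. The branching process with kernel $\kappa_{t_+}$ and measure $e^{-(1-\delta)\Lambda_s}\mu$ dies out almost surely. Whp, all components of the restriction of $\G_{t_+}$ to the complement of $A_s$ have size less than $k_+$.
\end{lem}

\pf Put $\Gamma=(1-\delta)\Lambda_s$. Since $1-e^{-\Lambda}\ge\Lambda e^{-\Lambda/2}$, for $\delta\le1/4$ we have
\[
\Lambda e^{-(1-\delta)\Lambda}\le\rho-\Lambda^2e^{-\Lambda}/4 .
\]
Therefore (\ref{ker}) and (\ref{Lam}) yield
\[
T_{t_+}[e^{-\Gamma}\Lambda_{t_+}]\le\Lambda_{t_+}-c\ep^2I_{t_+}+C\ep wI_{t_+}\le(1-c'\ep)\Lambda_{t_+}.
\]
So the expected sum of $\Lambda_{t_+}$ over a generation tends to zero. A particle $x$ has on average at most $C\Lambda_{t_+}(x)/\ep$ children, and extinction follows.

By Lemma \ref{L6} and (\ref{Lam}),
\[
\Gamma(x)-T_{t_+}[1-e^{-\Gamma}](x)\ge-C\delta\ep^2x(t_+).
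\]
Lemma \ref{L5}$(i)$, together with (\ref{dom}) and (\ref{tail}), now applies to $\G'_{t_+}$ restricted to the complement of $B_{1-\delta}$. It shows that the expected number of its components of size at least $k_+$ is $O(e^{-\lambda})$. By Lemma \ref{L7}, whp this graph contains the restriction of $\G_{t_+}$ to the complement of $A_s$. \done

\begin{theo}\label{TU}
Whp, for all $t'\in[t-w/2,t_+]$ simultaneously,
\[
L_2(\G_{t'})<k_+\qquad\mbox{and}\qquad L_1(\G_{t'})=(1+o(1))\varrho(t)n .
\]
\end{theo}

\pf Take the seeds for $s=t_-$. A component of $\G_{t'}$, $t'\in[t_-,t_+]$, which contains no seed is disjoint from $A_{t_-}$. So by Lemma \ref{L8}, whp every component of size at least $k_+$ in this time interval contains a seed.

Put $k_0=\ep nN^{-1/5}$, so that $k_+=o(k_0)$. Call a component of $\G_{t_-}$ {\it big} if its size is at least $k_0$. We claim that whp every component of size at least $k_+$ in this time interval contains a big one.

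Suppose not, and consider an offending component at the first time when one exists. If this time is $t_-$, its size is less than $k_0$. Otherwise it has just been formed by a link or a growth step from components of size less than $k_+$, and again its size is less than $k_0$. It is selected without looking at the seeds. Hence it contains a seed with conditional probability at most $C\chi k_0=CN^{-1/10}$. Together with the first paragraph, this proves the claim.

Whp the big components lie in $A_{t_-}$, so by Lemma \ref{L7} there are at most $CN^{1/5}$ of them. Given $\G_{t_-}$, two of them fail to be linked before time $t-w/2$ with probability at most
\[
\exp\{-cwk_0^2/n\}=\exp\{-cN^{7/20}\}.
\]
Thus whp they have all merged by that time. The bound for $L_2$ follows.

By (\ref{dom}) and Lemma \ref{L4}, the components of $\G_{t_-}$ which contain a seed and have size less than $k_+$ have expected total size at most
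\[
C\chi n\Big(k_+\varrho(t_-)+\sum_k\min(k,k_+)q_k(t_-)\Big)\le C\chi n\big(\ep k_++\sqrt{k_+}\big)=o(\ep n).
\]
Whp the rest of $A_{t_-}$ consists of big components, so Lemma \ref{L7} gives the lower bound for $L_1$. The upper bound follows from Lemmas \ref{L7} and \ref{L8} with $s=t_+$. \done

\subsubsection{The lower bound.}

\begin{theo}\label{TL}
For every fixed $j$, whp $L_j(\G_{t'})\ge k_-$ for all $t'\in[t_-,t_+]$.
\end{theo}

\pf Now take $s=t_+$. Put
\[
\nu_0=e^{-(1+\delta)\Lambda_{t_+}}\mu,\qquad\nu_1=e^{-(1+2\delta)\Lambda_{t_+}}\mu .
\]
Let $\cal H$ be the restriction of $\G'_{t_-}$ to the complement of $B_{1+\delta}$. Its blobs have intensity $n\nu_0$. Let $Z$ be the total size of the components of $\cal H$ of size at least $k_-$.

For $\sigma=1+\delta$ and $\sigma=1+2\delta$, Lemma \ref{L6} and (\ref{Lam}) give
\begin{equation}\label{D}
0\le\sigma\Lambda_{t_+}(x)-T_{t_-}[1-e^{-\sigma\Lambda_{t_+}}](x)\le C\delta\ep^2|x| .
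\end{equation}

Add a blob to $\cal H$ and explore its component, until the blobs found have total size at least $k_-$. When a blob $x$ is processed, its new neighbours form a Poisson process with intensity
\[
n(1-e^{-\kappa_{t_-}(x,y)/n})\exp\Big\{-\frac1n\sum_{x'}\kappa_{t_-}(x',y)\Big\}\,d\nu_0(y),
\]
where $x'$ runs over the blobs processed earlier. The sum of $\kappa_{t_-}(\cdot,y)/n$ over these blobs and $x$ is at most $k_-I_{t_-}(y)/n\le\delta\Lambda_{t_+}(y)$. Since $1-e^{-a}\ge ae^{-a}$, the intensity is at least $\kappa_{t_-}(x,y)\,d\nu_1(y)$. So, until it is stopped, the exploration dominates the branching process with measure $\nu_1$. The Mecke formula, Lemma \ref{L5}$(ii)$, (\ref{D}) and (\ref{tail}) yield
\[
\E Z\ge n\sum_{k\ge k_-}e^{-C\delta\ep^2k}q_k(t_-)\ge ck_-e^\lambda .
\]

For the variance we condition on one component, as is done for transitive graphs in \cite{BCHSS}. Given the component of an added blob, the rest of $\cal H$ is a graph of the same kind with smaller intensity. The variable $Z$ increases when blobs are added. Hence pairs of distinct components contribute at most $(\E Z)^2$ to $\E Z^2$. The branching process with kernel $\kappa_{t_-}$ and measure $\nu_0$ dies out, being dominated by the one in Lemma \ref{L8}. So (\ref{dom}), Lemma \ref{L5}$(i)$ with $\eta=0$, and (\ref{tail}) give
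\[
{\rm Var}\,Z\le\E\sum_{C:\,\|C\|\ge k_-}\|C\|^2\le n\sum_{k\ge k_-}kq_k(t_-)\le Ck_-^2e^\lambda .
\]
Since $k_+/k_-\to1$, Chebyshev's inequality shows that whp $Z\ge jk_+$.

By Lemma \ref{L7}, whp $\cal H$ is disjoint from $A_{t_+}$, and is then a subgraph of $\G_{t'}$ for all $t'\in[t_-,t_+]$. No link joins $A_{t_+}$ to its complement before time $t_+$. By Lemma \ref{L8}, whp the components of $\G_{t'}$ which meet $\cal H$ all have size less than $k_+$. Those of size at least $k_-$ have total size at least $Z$. Hence there are at least $j$ of them. \done

\subsubsection{Proof of Theorem \ref{T2}.}\label{end}

By Proposition \ref{P1}, the conclusions of Theorems \ref{TU} and \ref{TL} hold whp for the continuous-time Achlioptas process. Its $i$th step occurs at time $t+O_P(n^{-1/2})$, and $w\sqrt n=(\ep n)^{1/4}\to\infty$. So whp this time lies in $[t-w/2,t_+]$. We obtain the asymptotics of $L_1(G_i)$, and whp
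\[
k_-\le L_j(G_i)\le L_2(G_i)<k_+ .
\]
As $\lambda$ may tend to infinity arbitrarily slowly, this is (\ref{main}).

It remains to identify $\tau(0)$. For fixed $t<\tau(0)$, Lemma \ref{L3} with $\alpha=0$ gives $F_t(1)=m(t)$, so the branching process dies out. By (\ref{dom}), $L_1(\G_t)=o_P(n)$. Proposition \ref{P1} and the monotonicity of $L_1$ in time give $L_1(G_{tn})=o_P(n)$ for all $t<\tau(0)$. For $t>\tau(0)$ we have just shown that $L_1$ is linear. Hence $\tau(0)$ is the critical time of the rule. This completes the proofs of Theorems \ref{T1} and \ref{T2}. \done

\subsection{Proof of Corollary \ref{C1}.}

Fix $k>K$ and $t$. The exploration of one or two components of bounded size in $\G_t$ converges to that of independent branching processes. By the first two moments, the total size of the components of size $k$ is therefore $(q_k(t)+o_P(1))n$. Proposition \ref{P1} carries this over to $G_{tn}$, since one step changes this total by at most $2k$. Thus $q_k(t)$ is the limiting proportion whose decay defines $\psi_0(t)$.

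Lemma \ref{L4} now shows that $\psi=\psi_0$ on a right neighbourhood of $t_c$. Hence $\psi(t_c+\ep)$ and $\psi_0(t_c-\ep)$ both equal $(\psi''(t_c)/2+o(1))\ep^2$. The statement follows from (\ref{sub}) and (\ref{main}). \done

\begin{thebibliography}{99}

\bibitem{BBW} S. Bhamidi, A. Budhiraja and X. Wang, Bounded-size rules: the barely subcritical regime. {\it Combin. Probab. Comput.} {\bf 23} (2014), 505--538.

\bibitem{BBW2} S. Bhamidi, A. Budhiraja and X. Wang, The augmented multiplicative coalescent, bounded size rules and critical dynamics of random graphs. {\it Probab. Theory Related Fields} {\bf 160} (2014), 733--796.

\bibitem{BF} T. Bohman and A. Frieze, Avoiding a giant component. {\it Random Structures Algorithms} {\bf 19} (2001), 75--85.

\bibitem{Bol} B. Bollob\'as, The evolution of random graphs. {\it Trans. Amer. Math. Soc.} {\bf 286} (1984), 257--274.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, The phase transition in inhomogeneous random graphs. {\it Random Structures Algorithms} {\bf 31} (2007), 3--122.

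\bibitem{BCHSS} C. Borgs, J. Chayes, R. van der Hofstad, G. Slade and J. Spencer, Random subgraphs of finite graphs: I. The scaling window under the triangle condition. {\it Random Structures Algorithms} {\bf 27} (2005), 137--184.

\bibitem{FS} P. Flajolet and R. Sedgewick, {\it Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{JR} S. Janson and O. Riordan, Duality in inhomogeneous random graphs, and the cut metric. {\it Random Structures Algorithms} {\bf 39} (2011), 399--411.

\bibitem{JS} S. Janson and J. Spencer, Phase transitions for modified Erd\H{o}s--R\'enyi processes. {\it Ark. Mat.} {\bf 50} (2012), 305--329.

\bibitem{KPS} M. Kang, W. Perkins and J. Spencer, The Bohman--Frieze process near criticality. {\it Random Structures Algorithms} {\bf 43} (2013), 221--250. Erratum, ibid. {\bf 46} (2015).

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process}. Cambridge University Press, 2017.

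\bibitem{Luc} T. {\L}uczak, Component behavior near the critical point of the random graph process. {\it Random Structures Algorithms} {\bf 1} (1990), 287--310.

\bibitem{RW} O. Riordan and L. Warnke, The phase transition in bounded-size Achlioptas processes. arXiv:1704.08714.

\bibitem{Sel} T. Sellke, On the asymptotic distribution of the size of a stochastic epidemic. {\it J. Appl. Probab.} {\bf 20} (1983), 390--394.

\bibitem{SW} J. Spencer and N. Wormald, Birth control for giants. {\it Combinatorica} {\bf 27} (2007), 587--628.

\bibitem{Tur} T. S. Turova, Asymptotics for the size of the largest component scaled to ``$\log n$'' in inhomogeneous random graphs. {\it Ark. Mat.} {\bf 51} (2013), 371--403.

\end{thebibliography}

\end{document}
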